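\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\adm}{\mathrm{adm}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
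\DeclareMathOperator{\Sel}{Sel}

\begin{document}
\title{The Ohno--Nakagawa relations for rings of prime rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Rubinstein-Salzedo, and Thorne extended the Ohno--Nakagawa relations from cubic fields to fields of odd prime degree $\ell$ with Galois groups $D_\ell$ and $F_\ell$. Their identity is confined to fundamental discriminants and to the base field $\Q$, and they asked whether it extends to suitable sets of rings of rank $\ell$.

We prove such an extension, for every discriminant and over every number field. For $\ell=3$ it is the full Ohno--Nakagawa theorem for cubic rings. We also consider the count of all orders compatible with the dihedral or Kummer structure. For this count we prove the identity whenever the conductor is squarefree, and disprove it in conductor $p^2$ for every $\ell\ge5$.
\end{abstract}

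\maketitle

\section{Introduction}

For a nonzero integer $D$, let $h(D)$ be the number of cubic rings of discriminant $D$, and let $h^*(D)$ be the number of cubic rings of discriminant $-27D$ in which every trace is divisible by $3$. Each ring $R$ is weighted by $1/|\Aut R|$. The following relation was found by Ohno and proved by Nakagawa.

\begin{theorem}[\cite{O,N}]\label{thm:ON}
We have $h^*(D)=h(D)$ if $D<0$, and $h^*(D)=3h(D)$ if $D>0$.
\end{theorem}

Other proofs were given by O'Dorney \cite{OD1} and Gao \cite{Gao}. O'Dorney has since extended the theorem to every base number field, and has found analogues for quadratic polynomials and for quartic rings \cite{OD2,OD3}.

For fundamental $D$ the theorem is a statement about fields, and in that form Cohen, Rubinstein-Salzedo, and Thorne \cite{CRT} carried it over to every odd prime degree $\ell$. Throughout we put
\[
d=(\ell-1)/2,\qquad \ell^*=(-1)^d\ell .
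\]
By a \emph{$D_\ell$-field} or an \emph{$F_\ell$-field} we mean a field of degree $\ell$ whose Galois closure has group $D_\ell=\F_\ell\rtimes\{\pm1\}$ or $F_\ell=\F_\ell\rtimes\F_\ell^\times$. Let $\chi$ be the character of a quadratic field $K$, and $\omega$ the cyclotomic character modulo $\ell$. We say that a $D_\ell$-field (resp.\ an $F_\ell$-field) \emph{belongs to $K$} if the Galois group acts on its normal subgroup of order $\ell$ through $\chi$ (resp.\ $\chi\omega$). For $F_\ell$-fields this is the Galois condition of \cite{CRT}.

\begin{theorem}[\cite{CRT}]\label{thm:CRT}
Let $D\ne1,\ell^*$ be a fundamental discriminant. Among the fields belonging to $\Q(\sqrt D)$, let $N$ be the number of $D_\ell$-fields of discriminant $D^d$, and $N^*$ the number of $F_\ell$-fields of discriminant dividing $\ell^\ell D^d$. Then $N^*=N$ if $D<0$, and $N^*=\ell N+1$ if $D>0$.
\end{theorem}

The two discriminants that can contribute to $N^*$ are also determined in \cite{CRT}. Cohen and Thorne \cite{CT} used these same $F_\ell$-fields to write the Dirichlet series of all $D_\ell$-fields belonging to $\Q(\sqrt D)$ as a finite sum of Euler products.

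Three problems are raised in \cite{CRT}: to allow non-fundamental $D$, to allow higher powers of $\ell$, and to find a relation like Theorem~\ref{thm:ON} between appropriate sets of rings of rank $\ell$. To our knowledge no such relation has been proved for any $\ell\ge5$. In this paper we prove one, which answers all three problems and holds over an arbitrary number field.

\medskip
Let $k$ be a number field or a $p$-adic field, with ring of integers $\OO$. Let $K$ be a quadratic \'etale $k$-algebra, possibly $k\times k$. For an \'etale $k$-algebra $L$ of degree $\ell$, put $\tL=L\otimes_kK$, and write $y\mapsto\bar y$ for the involution induced by that of $K$.
\begin{itemize}
\item A \emph{dihedral algebra} is such an $L$, together with an automorphism $\sigma$ of order $\ell$ which makes $\tL$ a cyclic Galois algebra over $K$ and satisfies $\overline{\sigma(y)}=\sigma^{-1}(\bar y)$.
\item A \emph{Kummer algebra} is such an $L$, together with a grading $\tL=\bigoplus_{j\in\Z/\ell}\tL_j$ in which $\tL_j=K\theta^j$ for an invertible element $\theta$, and conjugation exchanges $\tL_j$ with $\tL_{-j}$. Then $L=k\oplus L_1\oplus\dots\oplus L_d$, where $L_j=\{y+\bar y:y\in\tL_j\}$.
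\end{itemize}
In the setting of Theorem~\ref{thm:CRT}, the fields among these algebras are the $D_\ell$-fields and the $F_\ell$-fields belonging to $K$. For $K=k\times k$ they are the cyclic fields and the pure fields $k(\sqrt[\ell]{a})$.

Let $S$ be an $\OO$-order of $K$. An $\OO$-order $R$ of a dihedral (resp.\ Kummer) algebra has \emph{resolvent $S$} if its discriminant ideal is $\Disc(S)^d$ (resp.\ $\ell^\ell\Disc(S)^d$). The orders that we count are specified locally.

\begin{definition}\label{def:orders}
Let $k$ be $p$-adic, with uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. For $y\in\tL$, write $v(y)\ge r$ if every image of $y$ in $\bar k$ has valuation at least $r$. Let $L$ be a dihedral (resp.\ Kummer) algebra.
\begin{enumerate}
\item The orders of \emph{torsor type} are
\[
L\cap\bigoplus_{i=0}^{\ell-1}S\,\sigma^i(e),\qquad\text{resp.}\qquad L\cap\bigoplus_{j=0}^{\ell-1}S\,\theta^j .
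\]
Here $S$ is any order of $K$, and $e\in L$ is any idempotent with $\dim_keL=1$, resp.\ $\theta\in\tL_1$ is any element with $\theta^\ell\in S^\times$.
\item The \emph{round} orders are the orders $B^{(r)}$, for $r\in\frac12\Z_{\ge0}$, given by
\[
\OO+\{x\in L:v(x)\ge r\},\qquad\text{resp.}\qquad
\OO+\sum_{j=1}^d\{y+\bar y:y\in\tL_j,\ v(y)\ge r\}.
\]
\item An order is \emph{derived} from an order $B$ if it has the form $\OO+\pi^a\Lambda$, where $0\le m\le a$ are integers and $\Lambda$ is a lattice with $\OO+\pi^mB\subseteq\Lambda\subseteq B$ and $B/\Lambda$ of length $md$. (This is always a ring, since $\pi^{2a}B\subseteq\pi^a\Lambda$.)
\end{enumerate}
An order is \emph{basic} if it is round or of torsor type, and \emph{admissible} if it is derived from a basic order. Over a number field, an order is basic or admissible if all of its completions are.
\end{definition}

Let $k$ be a number field. For a class $\CC$ of orders, put
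\[
h_\CC(S)=\sum_L\frac{\#\{R\subset L:\ R\in\CC\text{ has resolvent }S\}}{|\Aut L|},
\]
where $L$ runs over the isomorphism classes of dihedral algebras and $\Aut L$ is the group of automorphisms preserving the structure. Define $h^*_\CC(S)$ in the same way using Kummer algebras. Let $\rho$ be the number of archimedean places of $k$ which split in $K$, complex places included. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\ell$ be any odd prime, $k$ any number field, and $S$ any order in a quadratic \'etale $k$-algebra. If $\CC$ is either the class of basic orders or the class of admissible orders, then
\begin{equation}\label{eq:main}
h^*_\CC(S)=\ell^{\rho}\,h_\CC(S).
\end{equation}
\end{theorem}

For $k=\Q$ there is one $S$ for each nonzero $D\equiv0,1\pmod4$. The theorem then compares rings of discriminant $D^d$ with rings of discriminant $\ell^\ell(-D)^d$, and the factor $\ell^\rho$ is $1$ for $D<0$ and $\ell$ for $D>0$. Every $D_\ell$- or $F_\ell$-field belonging to $K$ contributes for some $D$, however it is ramified.

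There is a third natural class of orders. Call an order \emph{equivariant} if it is stable under all the operators $\sigma^i+\sigma^{-i}$, resp.\ if it is the sum of its intersections with $k,L_1,\dots,L_d$. For $\ell=3$, every order of a dihedral algebra is equivariant, and an order $R$ of a Kummer algebra is equivariant exactly when $\Tr R\subseteq3\OO$. The most direct guess at a generalization of Theorem~\ref{thm:ON} is therefore that \eqref{eq:main} holds for equivariant orders. This is true for squarefree conductors, and false in general.

\begin{theorem}\label{thm:eq}
Write $S=\OO+\mathfrak f\,\OO_K$, where the \emph{conductor} $\mathfrak f$ is an ideal of $\OO$.
\begin{enumerate}
\item If $\ell=3$, or if $\mathfrak f$ is squarefree, then an order with resolvent $S$ is equivariant if and only if it is admissible. Hence $h^*_\eq(S)=\ell^\rho h_\eq(S)$.
\item Let $\ell\ge5$ and $k=\Q$, and let $\mathfrak f=(p^2)$, where $p\not\equiv0,1\pmod\ell$ is a prime which splits in $K$ into principal ideals. Then $h^*_\eq(S)>\ell^\rho h_\eq(S)$.
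\end{enumerate}
\end{theorem}

Part (2) applies, for instance, to $D=p^4$ for any prime $p\not\equiv0,1\pmod\ell$.

A cubic algebra of the appropriate discriminant carries exactly two dihedral or Kummer structures. So for $\ell=3$ and $k=\Q$ we have $h_\eq=2h$ and $h_\eq^*=2h^*$, and by part (1) Theorem~\ref{thm:main} contains all of Theorem~\ref{thm:ON}. Over other number fields, the case $\ell=3$ corresponds to the case $\mathfrak t=(1)$ of \cite[Theorem 1.3]{OD2}.

We also obtain an identity involving only fields. Write $a_L(n)$ for the number of ideals of norm $n$ in a number field $L$.

\begin{corollary}\label{cor:fields}
Let $D\ne1,\ell^*$ be a fundamental discriminant, let $n\ge1$ be squarefree and prime to $D$, and put $n'=n/\gcd(n,\ell)$. Let $s$ and $s'$ be the numbers of primes $p\mid n$ with $(\frac Dp)=1$ and with $(\frac Dp)\equiv p\pmod\ell$ respectively. Then
\[
\ell^{s'}+(\ell-1)\sum_Ea_E(n')=\ell^{\rho}\Big(\ell^{s}+(\ell-1)\sum_La_L(n)\Big).
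\]
Here $L$ runs over the $D_\ell$-fields of discriminant dividing $(Dn^2)^d$, and $E$ over the $F_\ell$-fields of discriminant dividing $\ell^\ell(Dn^2)^d$, which belong to $\Q(\sqrt D)$.
\end{corollary}

The case $n=1$ is Theorem~\ref{thm:CRT}.

\medskip
{\itshape Further directions.}
For $\ell\ge5$ not every order is admissible, and an admissible order need not be equivariant. We do not claim that ours is the largest class for which \eqref{eq:main} holds. Nor do we know whether the associated Dirichlet series have good analytic properties, as Shintani's do for $\ell=3$. Composite degrees are not treated here.

\medskip
{\itshape Methods of proof and summary of the paper.}
Calegari observed (see the introduction of \cite{CRT}) that Theorem~\ref{thm:CRT} follows from the Greenberg--Wiles formula. O'Dorney \cite{OD2} developed this into a general principle: a reflection theorem holds as soon as the local counting functions are Fourier transforms of each other under Tate duality. We use his principle, in the form recalled in Section~\ref{sec:prelim}.

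What is new is the choice of the rings and their local enumeration, which occupies Section~\ref{sec:local}. The admissible orders are the lattices lying close to a certain tree of basic orders, and Lemma~\ref{lem:tree} counts such lattices for an arbitrary tree. The resulting formulas are the same at every prime, including those above $\ell$. Up to a self-dual correction, the Fourier transform exchanges the orders of torsor type on one side with the round orders on the other.

In Section~\ref{sec:eq} we study equivariant orders, and in Section~\ref{sec:proofs} we complete the proofs. Section~\ref{sec:examples} contains some examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Torsors}\label{subsec:torsors}
Let $\chi:\Gal(\bar k/k)\to\{\pm1\}$ be the character of $K$, and put
\[
M=\Z/\ell\otimes\chi,\qquad M'=\mu_\ell\otimes\chi=\Hom(M,\mu_\ell).
\]
A cyclic Galois algebra of degree $\ell$ is a $\Z/\ell$-torsor, and a graded algebra $\bigoplus K\theta^j$ is a $\mu_\ell$-torsor. By Galois descent, dihedral and Kummer algebras are therefore the algebras of functions on torsors under $M$ and $M'$. Their automorphism groups are $H^0(k,M)$ and $H^0(k,M')$. Since $\ell$ is odd, their isomorphism classes form the groups
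\[
H^1(k,M)=H^1(K,\Z/\ell)^-,\qquad H^1(k,M')=(K^\times/K^{\times\ell})^-,
\]
where the superscript denotes the $(-1)$-eigenspace of conjugation. We write $\psi$ for the class of a dihedral algebra, and $\delta=\theta^\ell$ for that of a Kummer algebra.

The Galois group acts on the $\ell$ points of $X=\Hom(L,\bar k)$ by affine maps, with linear part $\chi$, resp.\ $\chi\omega$. If the class of $L$ is trivial, then $X$ has $|H^0(k,M)|$, resp.\ $|H^0(k,M')|$, fixed points. Otherwise there is no fixed point, so the image of the Galois group contains the translations and $L$ is a field. A structure on this field amounts to a Galois isomorphism of $M$, resp.\ $M'$, with the group of translations. Thus each such field arises from exactly $\ell-1$ classes, which are multiples of one another.

If $k=\Q$ and $K\ne\Q(\sqrt{\ell^*})$ is a field, then $\chi\omega$ is surjective and both groups $H^0$ vanish. The fields obtained are then exactly the $D_\ell$-fields, resp.\ $F_\ell$-fields, belonging to $K$.

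\subsection{Local duality}
Let $k$ be $p$-adic, with residue field $\F_q$. We regard $K=k\times k$ as unramified. Let $\JJ$ be the Jacobson radical of $\OO_K$. The orders of $K$ are the rings $S_n=\OO+\pi^n\OO_K$ for $n\ge0$. For $n\ge1$ the ring $S_n$ is local, with maximal ideal $\pi S_{n-1}$ and unit group $\OO^\times(1+\pi^n\OO_K)$.

Write $H=H^1(k,M)$ and $H'=H^1(k,M')$. By local class field theory, $H$ is the group of homomorphisms $\psi:K^\times\to\Z/\ell$ with $\psi(\bar x)=-\psi(x)$; these vanish on $k^\times$. The pairing $(\psi,\delta)\mapsto\psi(\delta)$ between $H$ and $H'$ is perfect. It is a nonzero multiple of the Tate pairing, because restriction to $K$ multiplies local invariants by $2$.

Let $U_n\subseteq H'$ be the group of classes represented by elements of $S_n^\times$. Put
\[
w=|H^0(k,M)|,\qquad w_n=\big|(\OO_K^\times/S_n^\times)[\ell]\big|,
\]
so that $w=\ell$ if $K$ is split and $w=1$ otherwise. Let $c(\psi)$ be the least $n$ with $\psi\in U_n^\perp$. Note that $U_0^\perp$ is the unramified subgroup of $H$.

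\begin{lemma}\label{lem:local}
\begin{enumerate}
\item We have $[H':U_0]=w$ and $[U_0:U_n]=w_n$.
\item The maximal order of the dihedral algebra with class $\psi$ has discriminant $\Disc(S_{c(\psi)})^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient $H'/U_0$ is the minus part of $(K^\times/\OO_K^\times)\otimes\Z/\ell$, which has order $w$. The quotient $U_0/U_n$ is the minus part of $(\OO_K^\times/S_n^\times)\otimes\Z/\ell$. This is the whole group, since $x\bar x\in\OO^\times$ for each unit $x$, and so its order is $w_n$.

(2) This is essentially a theorem of Martinet; see \cite[\S10.1]{Co}. We have $\psi\in U_n^\perp$ if and only if $\psi(S_n^\times)=0$, that is, if and only if the conductor of $\psi$ divides $\pi^n\OO_K$. This conductor is invariant under conjugation. If $K$ is ramified its exponent is even, because a unit congruent to $1$ modulo $\JJ^{2i}$ is congruent to an element of $\OO^\times$ modulo $\JJ^{2i+1}$. So in all cases the conductor is $\pi^c\OO_K$, where $c=c(\psi)$.

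The permutation representation on $X$ is the sum of the trivial representation and the representations induced from $\psi,2\psi,\dots,d\psi$. Each of the latter has Artin conductor $\pi^{2c}\Disc(\OO_K)=\Disc(S_c)$, and the conductor-discriminant formula gives the result.
\end{proof}

For a function $f$ on $H$, define a function on $H'$ by
\[
\widehat f(\delta)=\frac1w\sum_{\psi\in H}f(\psi)\,\zeta^{\psi(\delta)},
\]
where $\zeta\in\mathbb C$ is a primitive $\ell$th root of unity. The transform of the indicator function $\one_Y$ of a subgroup $Y$ is $\frac{|Y|}{w}\one_{Y^\perp}$. By Lemma~\ref{lem:local}(1), the transform therefore sends
\begin{equation}\label{eq:transforms}
w\one_{\{0\}}\longmapsto1,\qquad \one_{U_n^\perp}\longmapsto w_n\one_{U_n},\qquad \one_{U_0^\perp}\longmapsto\one_{U_0}.
\end{equation}

\subsection{Global duality}
Let $k$ be a number field. Suppose that for each place $\nu$ we are given a subgroup $Y_\nu\subseteq H^1(k_\nu,M)$, equal to the unramified subgroup for almost all $\nu$. Let $\Sel_Y\subseteq H^1(k,M)$ and $\Sel_{Y^\perp}\subseteq H^1(k,M')$ consist of the classes lying locally in every $Y_\nu$ and every $Y_\nu^\perp$ respectively. These groups are finite, and the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} states that
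\begin{equation}\label{eq:GW}
\frac{|\Sel_Y|}{|H^0(k,M)|}=\frac{|\Sel_{Y^\perp}|}{|H^0(k,M')|}\prod_\nu\frac{|Y_\nu|}{|H^0(k_\nu,M)|}.
\end{equation}
The next result is a special case of the Poisson summation formula used in \cite{OD2}.

\begin{proposition}\label{prop:poisson}
For each finite prime $\p$, let $f_\p$ be a linear combination of indicator functions of subgroups of $H^1(k_\p,M)$, with $f_\p=\one_{U_0^\perp}$ for almost all $\p$. Then
\[
\frac1{|H^0(k,M')|}\sum_{\delta\in H^1(k,M')}\prod_\p\widehat{f_\p}(\delta)=\frac{\ell^\rho}{|H^0(k,M)|}\sum_{\psi\in H^1(k,M)}\prod_\p f_\p(\psi),
\]
and both sums have finitely many nonzero terms.
\end{proposition}

\begin{proof}
By multilinearity we may assume that each $f_\p$ is the indicator function of a subgroup $Y_\p$. At archimedean places $H^1$ vanishes, and these places together contribute $\ell^{-\rho}$ to the product in \eqref{eq:GW}. The assertion is then \eqref{eq:GW}.
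\end{proof}

\section{Counting orders over a local field}\label{sec:local}

In this section and the next, $k$ is $p$-adic and $L$ is a dihedral (resp.\ Kummer) algebra with class $\psi$ (resp.\ $\delta$). An order has \emph{level $n$} if it has resolvent $S_n$.

Let $W=L/k$, a vector space of dimension $2d$. An order $R$ is determined by its image $V_R$ in $W$, since $R=\OO_L\cap(R+k)$. Passing to a suborder of colength $\lambda$ raises the level by $\lambda/d$, and we use this rule to extend the notion of level to all lattices in $W$. In particular, multiplication by $\pi$ raises the level by $2$.

An order $R$ is derived from $B$ if and only if
\begin{equation}\label{eq:derived}
\pi^{a+m}V_B\subseteq V_R\subseteq\pi^aV_B,\qquad \operatorname{level}(V_R)=\operatorname{level}(V_B)+2a+m
\end{equation}
for some $0\le m\le a$. We use the same word for lattices satisfying \eqref{eq:derived}; each of them is the image of an order derived from $B$. Being derived is a transitive relation, as one sees by adding the parameters $a$ and $m$.

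\subsection{Basic orders}
Call $L$ \emph{flat} if $\psi\in U_0^\perp$, resp.\ if $\delta\in U_0$. Let $n_0$ be the level of $B^{(0)}$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item If $L$ is not flat, then it is a totally ramified field, it has no order of torsor type, $B^{(0)}=\OO_L$, and $n_0=c(\psi)$, resp.\ $n_0=1$.
\item If $L$ is flat, then $n_0=0$, and any order of torsor type and level $0$ equals $B^{(0)}$. For $n\ge1$ the number of orders of torsor type and level $n$ is $w\one_{\{0\}}(\psi)$, resp.\ $w_n\one_{U_n}(\delta)$, and none of them is round.
\item If $L$ is flat and $K$ is unramified, there is one round order of each even level $n\ge0$. In all other cases there is one round order of each level $n\ge n_0$. There are no other round orders.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $B^{(r+1)}=\OO+\pi B^{(r)}$. For (3) it is therefore enough to show that $B^{(1/2)}=B^{(1)}$ if $L$ is flat and $K$ is unramified, and that $B^{(1/2)}$ has level $n_0+1$ otherwise.

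\smallskip
\emph{Algebras which are not flat.} In the dihedral case $c(\psi)\ge1$. So $L$ is a field, ramified by Lemma~\ref{lem:local}(2), and hence totally ramified because its degree is prime. It has no idempotent $e$ as in Definition~\ref{def:orders}, and $n_0=c(\psi)$ by the same lemma.

In the Kummer case, no $\theta\in\tL_1$ has $\theta^\ell\in\OO_K^\times$, so there is no order of torsor type. We have $K=k\times k$ by Lemma~\ref{lem:local}(1), and $\theta=(\theta_1,\theta_2)$ with $v(\theta_1^\ell)$ prime to $\ell$. Then $L=k(\theta_1)$ and $L_j=k\theta_1^j\oplus k\theta_1^{-j}$. For some $j$ there is an element $\varpi\in k\theta_1^j$ such that $\varpi^\ell$ is a uniformizer of $k$, and $B^{(r)}$ is spanned by $1$ and the powers of $\varpi$ of valuation at least $r$. Thus $B^{(0)}=\OO[\varpi]=\OO_L$. This has discriminant $\ell^\ell\pi^{\ell-1}$, and hence level $1$.

In both cases $B^{(1/2)}=\OO+\PP^{d+1}$, where $\PP$ is the maximal ideal of $\OO_L$. This has colength $d$ in $\OO_L$.

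\smallskip
\emph{Flat dihedral algebras.} Here $n_0=0$ by Lemma~\ref{lem:local}(2). The idempotents $e$ correspond to the fixed points of $X$, so there are $w\one_{\{0\}}(\psi)$ of them. Given $e$, put $e_i=\sigma^i(e)$. Then $\tL=\bigoplus Ke_i$ and $\bar e_i=e_{-i}$, so that $L\simeq k\times K^d$. The order attached to $e$ and $S_n$ is $B=\OO\times S_n^d$, which has level $n$. For $n\ge1$ it determines $e$, because $S_n$ is local. It is then neither maximal nor local, whereas $B^{(r)}$ is local for $r>0$; so it is not round. Identifying $W$ with $(1-e)L\simeq K^d$, we have
\begin{equation}\label{eq:Vdih}
V_B=S_n^{\oplus d},\qquad V_{B^{(1/2)}}=\JJ^{\oplus d}.
\end{equation}

If $K$ is unramified then so is $L$, and $B^{(1/2)}=B^{(1)}$. If $K$ is ramified then $|U_0^\perp|=w=1$, so $\psi=0$, and $B^{(1/2)}$ has level $1$ by \eqref{eq:Vdih}.

\smallskip
\emph{Flat Kummer algebras.} Identify $W$ with $\tL_1\oplus\dots\oplus\tL_d$ by means of $y\mapsto y+\bar y$. An element $\theta\in\tL_1$ with $\theta^\ell\in S_n^\times$ exists if and only if $\delta\in U_n$. It satisfies $\theta\bar\theta\in\OO^\times$, so $\bigoplus S_n\theta^j$ is stable under conjugation. For the associated order $B$ we have
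\begin{equation}\label{eq:Vkum}
V_B=\bigoplus_{j=1}^dS_n\theta^j,\qquad V_{B^{(0)}}=\bigoplus_{j=1}^d\OO_K\theta^j,\qquad V_{B^{(1/2)}}=\bigoplus_{j=1}^d\JJ\theta^j .
\end{equation}
The summands $k,L_1,\dots,L_d$ of $L$ are orthogonal for the trace form, and
\[
\Tr_{L/k}\big((y+\bar y)(z+\bar z)\big)=\ell\,\Tr_{K/k}(y\bar z)\qquad(y,z\in\tL_j).
\]
Hence $\Disc(B)=\ell\,(\ell^2\Disc(S_n))^d$, and $B$ has level $n$. The assertions about $B^{(0)}$ and $B^{(1/2)}$ follow from \eqref{eq:Vkum}. For $n\ge1$ the order $B$ is not round, since it differs from $B^{(0)}$ and is not contained in $B^{(1/2)}$.

Finally, $B$ determines and is determined by the coset $\theta S_n^\times$. The other possible choices of $\theta$ are the $x\theta$ with $x\in\OO_K^\times$ and $x^\ell\in S_n^\times$, and these fall into $w_n$ cosets.
\end{proof}

Let $g_n(\psi)$ and $g_n'(\delta)$ be the numbers of basic orders of level $n$ in the dihedral and Kummer algebras with classes $\psi$ and $\delta$. Put $\epsilon_n=1$ if $K$ is unramified and $n$ is odd, and $\epsilon_n=0$ otherwise.

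\begin{corollary}\label{cor:basic}
We have $g_0=\one_{U_0^\perp}$ and $g_0'=\one_{U_0}$. For $n\ge1$ we have
\begin{equation}\label{eq:g}
g_n=w\one_{\{0\}}+\one_{U_n^\perp}-\epsilon_n\one_{U_0^\perp},\qquad
g_n'=1+w_n\one_{U_n}-\epsilon_n\one_{U_0}.
\end{equation}
In particular $\widehat{g_n}=g_n'$ for all $n\ge0$.
\end{corollary}

\begin{proof}
The formulas restate Proposition~\ref{prop:basic}, and \eqref{eq:transforms} matches them term by term.
\end{proof}

\subsection{Lattices near a tree}
An admissible order can usually be derived from several basic orders. The next lemma accounts for this.

Let $\Sigma$ be a locally finite rooted tree. Suppose that each vertex $u$ carries a lattice $V_u\subset W$ of integer level $n_u$, and let $n_0$ be the level at the root. For $i\equiv n_u\pmod2$, let $V_u[i]=\pi^{(i-n_u)/2}V_u$ be the multiple of $V_u$ of level $i$. We assume the following.
\begin{itemize}
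\item[(T1)] If $u'$ is a child of $u$, then $\pi V_u\subseteq V_{u'}\subseteq V_u$ and $n_{u'}=n_u+1$.
\item[(T2)] If $u_1$ and $u_2$ are distinct neighbors of $u$, then $V_{u_1}[n_u+1]+V_{u_2}[n_u+1]=V_u$.
\end{itemize}
By (T1), the two summands in (T2) correspond to subspaces of half the dimension of $V_u/\pi V_u$. So (T2) is equivalent to their intersection being $\pi V_u$.

For $m\ge0$ let $b_m$ be the number of submodules of length $md$ in $(\OO/\pi^m)^{2d}$, and let $b_m=0$ for $m<0$. Put $\beta_m=b_m-b_{m-1}$.

\begin{lemma}\label{lem:tree}
For each integer $n$, the number of lattices of level $n$ which are derived from at least one $V_u$ is $\sum_{m\ge0}\beta_mG_{n-3m}$, where
\[
G_i=\#\{u\in\Sigma:n_u=i\}+\begin{cases}1&\text{if }i\ge n_0+2,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
For a lattice $V$ of level $n$, let $m_u=m_u(V)\ge0$ be the least integer $m\equiv n-n_u\pmod2$ such that
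\begin{equation}\label{eq:sandwich}
V_u[n+m]\subseteq V\subseteq V_u[n-m].
\end{equation}
For each $m$ of this parity, exactly $b_m$ lattices $V$ have $m_u\le m$. Put $F(u)=3m_u+n_u$, so that $F(u)\equiv n\pmod 2$. Taking $a=(n-n_u-m)/2$ in \eqref{eq:derived}, we see that $V$ is derived from $V_u$ if and only if $F(u)\le n$.

We first show that for fixed $V$ the set $\{u:F(u)\le n\}$ is connected. If $u$ and $u'$ are adjacent, then (T1) gives $V_u[i+1]\subseteq V_{u'}[i]\subseteq V_u[i-1]$, and likewise with $u$ and $u'$ exchanged. Hence $|m_u-m_{u'}|\le1$, with equality by parity. Since also $|n_u-n_{u'}|=1$, the function $F$ strictly increases or decreases along an edge according as $m_u$ does.

Suppose that two distinct neighbors $u_1,u_2$ of $u$ had $m_{u_1}=m_{u_2}=m_u-1$. Add the left-hand inclusions \eqref{eq:sandwich} for $u_1$ and $u_2$, and intersect the right-hand ones. By (T2) we obtain \eqref{eq:sandwich} for $u$ with $m=m_u-2$, a contradiction. So on any path in $\Sigma$ the maximum of $F$ is attained at an endpoint, which proves connectedness.

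Consequently, each lattice to be counted determines a unique vertex $u$ with $F(u)\le n$ such that either $u$ is the root, or the parent $u'$ of $u$ has $F(u')>n$. We count the lattices giving rise to each $u$.

Suppose that $u$ has a parent $u'$. Then $F(u')-F(u)=3(m_{u'}-m_u)-1$ is $2$ or $-4$. By parity, $F(u)\le n<F(u')$ holds if and only if $m=(n-n_u)/3$ is an integer, $m_u=m$, and $m_{u'}=m+1$. The lattices with these properties are those with $m_u\le m$, less the subset with $m_{u'}\le m-1$. Their number is $\beta_m$.

Suppose that $u$ is the root. Then the number of lattices is $b_\mu=\sum_{m\le\mu}\beta_m$, where $\mu$ is the largest integer with $3\mu\le n-n_0$ and $\mu\equiv n-n_0\pmod2$. Considering each parity of $m$, we find that $m\le\mu$ if and only if $n-3m=n_0$ or $n-3m\ge n_0+2$. Summing over $u$ gives the lemma.
\end{proof}

\subsection{Admissible orders}
Let $A_n(\psi)$ and $A_n'(\delta)$ be the numbers of admissible orders of level $n$ in the dihedral and Kummer algebras with classes $\psi$ and $\delta$.

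\begin{proposition}\label{prop:adm}
Put $G_i=g_i$ and $G_i'=g_i'$ for $i=0,1$, and
\[
G_i=w\one_{\{0\}}+\one_{U_i^\perp},\qquad G_i'=1+w_i\one_{U_i}\qquad\text{for }i\ge2 .
\]
Then for all $n\ge0$ we have
\begin{equation}\label{eq:A}
A_n=\sum_{0\le m\le n/3}\beta_mG_{n-3m},\qquad A_n'=\sum_{0\le m\le n/3}\beta_mG'_{n-3m}.
\end{equation}
In particular $\widehat{A_n}=A_n'$.
\end{proposition}

\begin{proof}
We form a tree $\Sigma$ with root $B^{(0)}$. If $B^{(1/2)}$ has level $n_0+1$, we attach it to the root as a leaf. The remaining vertices are the orders of torsor type and level $n\ge1$. The parent of such an order is obtained by replacing $S_n$ with $S_{n-1}$, keeping the same $e$, resp.\ $\theta$. Every basic order has the form $\OO+\pi^aB$ with $B\in\Sigma$. So by transitivity the admissible orders are exactly those derived from a vertex of $\Sigma$.

Condition (T1) holds because $\pi S_{n-1}\subseteq S_n$ and $B^{(1)}\subseteq B^{(1/2)}$. To check (T2) at a vertex of level $n$ we use \eqref{eq:Vdih} and \eqref{eq:Vkum}. There are four kinds of pairs of neighbors.
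\begin{itemize}
\item \emph{The parent and a child.} Both can be described using the $e$ or $\theta$ of the child, and $\pi S_{n-1}+S_{n+1}=S_n$.
\item \emph{The leaf $B^{(1/2)}$ and another child of the root.} Then $L$ is flat, $K$ is ramified, and $\JJ+S_1=\OO_K$.
\item \emph{Two children of torsor type in a Kummer algebra.} They are given by $\theta$ and $x\theta$, where $x\in S_n^\times$ has order $\ell$ modulo $S_{n+1}^\times$. For $1\le j\le d$ we have $x^j\notin S_{n+1}$. As $S_n/S_{n+1}$ has length $1$, it follows that $S_{n+1}+x^jS_{n+1}=S_n$.
\item \emph{Two children of torsor type in a dihedral algebra.} Then $n=0$, and $L=k^\ell$ is the algebra of functions on $\Z/\ell$. Each child consists of the integral functions which are invariant modulo $\pi$ under one reflection. Two distinct reflections generate a transitive group, so the intersection of the two children is $\OO+\pi\OO_L$.
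\end{itemize}

Lemma~\ref{lem:tree} therefore applies. By Proposition~\ref{prop:basic}, the numbers $G_i$ of that lemma vanish for $i<0$ and are otherwise $G_i(\psi)$, resp.\ $G_i'(\delta)$. This proves \eqref{eq:A}. The coefficients $\beta_m$ depend only on $\OO$ and $d$, and $\widehat{G_i}=G_i'$ by \eqref{eq:transforms}. Hence $\widehat{A_n}=A_n'$.
\end{proof}

\begin{remark}
For $\ell=3$ we have $\beta_m=q^m$. In view of Proposition~\ref{prop:cubic} below, the first formula in \eqref{eq:A} is then that of Datskovsky and Wright \cite{DW} for the number of orders in a cubic algebra.
\end{remark}

\section{Equivariant orders}\label{sec:eq}

It is clear from Definition~\ref{def:orders} that basic orders are equivariant. In this section we prove two partial converses.

\subsection{Orders of small level}

\begin{lemma}\label{lem:eq}
Every equivariant order $R$ is contained in $B^{(0)}$. If $L$ is flat, then $R$ equals $B^{(0)}$, or is of torsor type, or is contained in $B^{(1/2)}$.
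\end{lemma}

\begin{proof}
\emph{The dihedral case.} Here $B^{(0)}=\OO_L$, so we may assume that $L$ is flat. Label $X$ by $\Z/\ell$ so that $T_i=\sigma^i+\sigma^{-i}$ acts by $(T_ix)(a)=x(a+i)+x(a-i)$. Write $a\sim b$ if $x(a)$ and $x(b)$ have the same residue in $\overline{\F}_q$ for every $x\in R$. This equivalence relation is preserved by the Galois group.

Suppose that $a\sim b$ with $a\ne b$, and write $a=t+i$ and $b=t-i$. The functionals $\Delta_j(x)=x(t+ji)-x(t-ji)$ satisfy
\[
\Delta_0=0,\qquad\Delta_{j+1}(x)=\Delta_j(T_ix)-\Delta_{j-1}(x).
\]
By induction every $\Delta_j(x)$ with $x\in R$ has residue $0$. Thus the reflection with center $t$ carries every point to an equivalent point. We distinguish cases according to the number of reflections with this property.

If there is none, then no two points are equivalent. Inertia preserves each class, so $L$ is unramified. The image of $R\otimes\overline{\F}_q$ in $\OO_L\otimes\overline{\F}_q=\overline{\F}_q^{\,X}$ is a subalgebra which separates points, and hence is everything. By Nakayama's lemma $R=\OO_L$.

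If there are at least two, then all points are equivalent. The common residue of the values of $x\in R$ is Galois invariant, so $x$ differs from an element of $\OO$ by an element of the radical of $\OO_L$. The ramification indices in a flat dihedral algebra are at most $2$, and so $R\subseteq B^{(1/2)}$.

If there is exactly one, its center is fixed by the Galois group and defines an idempotent $e$. The equivalence classes are then the sets of points of the $d+1$ factors of $L\simeq k\times K^d$. Two points define the same maximal ideal of $R$ only if one is equivalent to a Galois conjugate of the other, so distinct factors lie over distinct maximal ideals. As $R$ is a product of local rings, we get $R=\OO\times S_{r_1}\times\dots\times S_{r_d}$. Let $1\le i,j\le d$ be distinct and let $z\in S_{r_j}$. The coefficient of $e_i$ in $T_{i-j}(ze_j+\bar ze_{-j})$ is $z$, so $z\in S_{r_i}$. Hence all the $r_j$ are equal, and $R$ is of torsor type.

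\smallskip
\emph{The Kummer case.} For $j\ne0$ put $I_j=\{y\in\tL_j:y+\bar y\in R\}$, so that $I_{-j}=\overline{I_j}$. Separating $(y+\bar y)(z+\bar z)$ into its components shows that
\[
I_iI_j\subseteq I_{i+j}\qquad\text{whenever }i+j\ne0 .
\]
In particular, for $y\in I_j$ all the powers $y^{2^t}$ lie in the bounded set $\bigcup_iI_i$. So $v(y)\ge0$, and $R\subseteq B^{(0)}$.

Suppose that $L$ is flat and $R\not\subseteq B^{(1/2)}$. Call $y\in\tL_j$ a unit if $y^\ell\in\OO_K^\times$. By \eqref{eq:Vkum}, some $I_j$ contains an element $y$ with $y^\ell\notin\JJ$. If $y$ is not a unit, then $K$ is split and $y^\ell$ is a unit at exactly one of its two primes. In that case $y^{\ell-1}+\bar y\in I_{-j}$ is a unit. So we may assume that $y\in I_j$ is a unit.

The lattice $y^{-1}I_j\subseteq\OO_K$ contains $1$, so $I_j=S_ny$ for some $n$. Then $I_{ij}\supseteq S_ny^i$ for $1\le i\le\ell-1$. Thus every $I_{ij}$ contains a unit and has colength at most $n$ in $\OO_Ky^i$. By symmetry these colengths all equal $n$, so $I_{ij}=S_ny^i$. For $i=\ell-1$ this gives $S_ny^{\ell-1}=S_n\bar y=S_ny^{-1}$, whence $y^\ell\in S_n^\times$. So $R$ is the order of torsor type attached to $S_n$ and $\theta=y^i$, where $ij\equiv1\pmod\ell$.
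\end{proof}

\begin{proposition}\label{prop:small}
Every admissible order of level at most $2$ is basic. Every equivariant order of level $0$ or $1$ is basic.
\end{proposition}

\begin{proof}
Suppose that $R$ has level at most $2$ and is derived from a basic order $B\ne R$. Then \eqref{eq:derived} forces $a=1$, $m=0$, and $B=B^{(0)}$, so that $R=B^{(1)}$.

Now let $R$ be equivariant of level $0$ or $1$, and apply Lemma~\ref{lem:eq}. If $L$ is not flat, then $B^{(0)}$ has level at least $1$, so $R=B^{(0)}$. If $L$ is flat, the only case to consider is $R\subseteq B^{(1/2)}$. Then $R=B^{(1/2)}$, because $B^{(1/2)}$ has level at least $1$.
\end{proof}

\subsection{Cubic rings}
In the Kummer case, the following proof uses a local form of the Eisenstein--Bhargava description of these rings by ideals of quadratic orders; see \cite{Bh,OD1,Gao}.

\begin{proposition}\label{prop:cubic}
If $\ell=3$, an order is admissible if and only if it is equivariant.
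\end{proposition}

\begin{proof}
In a dihedral algebra $\sigma+\sigma^{-1}=\Tr-1$ preserves every order. In a Kummer algebra $L_1$ is the kernel of the trace, so $R$ is equivariant if and only if $\Tr R\subseteq3\OO$. Equivariance therefore passes to suborders, and admissible orders are equivariant.

For the converse we show that an equivariant order $R$ is either basic or derived from a strictly larger equivariant order. The result then follows by transitivity and induction on the discriminant.

\smallskip
\emph{The dihedral case.} If $R/\pi R$ is not local, then $R\simeq\OO\times S_n$ is of torsor type. If it is a field, then $R=\OO_L$. Otherwise it is $\F_q[x,y]/(x,y)^2$ or $\F_q[x]/(x^3)$.

In the first of these two cases $R$ has a basis $1,x,y$ with $x^2,xy,y^2\in\pi R$. Compare $x^2\cdot y$ with $x\cdot xy$, and $y^2\cdot x$ with $y\cdot xy$, modulo $\pi^2R$. This shows that the coefficient of $1$ in each of $x^2,xy,y^2$ is divisible by $\pi^2$. So $1,x/\pi,y/\pi$ span an order $R'$, and $R=\OO+\pi R'$.

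In the second case $R=\OO[x]$, where all conjugates of $x$ have positive valuation. If $v(x)\ge1$, then $R$ is derived from $\OO[x/\pi]$ with $a=m=1$. Otherwise the Newton polygon shows that the least valuation of a conjugate is $\frac13$, $\frac23$, or $\frac12$. If it is $\frac13$, then $R=\OO_L$. If it is $\frac23$, then $R=\OO+\PP^2=B^{(1/2)}$. If it is $\frac12$, then $L=k\times K$ with $K$ ramified, and $R=\OO+(0\times\JJ)=B^{(1/2)}$.

\smallskip
\emph{The Kummer case.} Every lattice in $K$ is a multiple of some $S_n$, so every lattice in $\tL_1$ has the form $I=S_ny$. Put $\gamma=y^2/\bar y\in K$, so that $\gamma\bar\gamma=y\bar y$ and $y^3=\gamma^2\bar\gamma$. The lattice $\OO\oplus\{z+\bar z:z\in I\}$ is a ring if and only if $I\cdot I\subseteq\bar I$ and $\Tr_{K/k}(I\bar I)\subseteq\OO$. The first condition says that $\gamma\in S_n$, and it implies the second. Let $R$ be such a ring.

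If $\gamma$ is a unit, then $R$ is of torsor type. If $n\ge1$ and $\gamma$ is not a unit, then $\gamma\in\pi S_{n-1}$. So $S_{n-1}y/\pi$ defines an order, and $R$ is derived from it with $a=m=1$. If $n=0$ and $\gamma\in\pi\OO_K$, then $\pi^{-1}I$ defines an order $R'$, and $R=\OO+\pi R'$.

There remains the case where $n=0$ and $\gamma$ is a nonunit not divisible by $\pi$. Then $K$ is ramified or split. If $K$ is ramified, $y$ has valuation $\frac12$ and $R=B^{(1/2)}$. If $K$ is split, we may assume that $\gamma$ has valuations $(\kappa,0)$ with $\kappa\ge1$, so that $y$ has valuations $(2\kappa/3,\kappa/3)$. For $\kappa=1$ we get $R=B^{(0)}$, and for $\kappa=2$ we get $R=B^{(1/2)}$. For $\kappa\ge3$, replacing $y$ with $y/(\pi^2,\pi)$ replaces $\gamma$ with $\gamma/(\pi^3,1)\in\OO_K$. This defines an order from which $R$ is derived with $a=m=1$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

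\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_\p$ be the exponent of $\p$ in the conductor of $S$. An order has resolvent $S$ if and only if its completion at each $\p$ has level $n_\p$. For $\p\nmid\ell\Disc(S)$, a local order of this level has unit discriminant and so is maximal. Hence every family of local orders of levels $n_\p$ comes from a unique global order.

It follows that the number of basic orders with resolvent $S$ is $\prod_\p g_{n_\p}(\psi)$ in the dihedral algebra with class $\psi$, and $\prod_\p g'_{n_\p}(\delta)$ in the Kummer algebra with class $\delta$. By Section~\ref{subsec:torsors} and Corollary~\ref{cor:basic}, the identity \eqref{eq:main} for basic orders is Proposition~\ref{prop:poisson} with $f_\p=g_{n_\p}$. For admissible orders we take $f_\p=A_{n_\p}$ and use Proposition~\ref{prop:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Equivariance can be checked on completions, so (1) follows from Propositions~\ref{prop:small} and~\ref{prop:cubic} and Theorem~\ref{thm:main}.

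For (2), the level is $0$ at every prime other than $p$, and there the equivariant and admissible orders coincide. At $p$ the level is $2$, and every admissible order is equivariant by Proposition~\ref{prop:small}.

At $p$ the group $\OO_K^\times/S_2^\times\simeq(\Z/p^2)^\times$ has order prime to $\ell$, so $U_2=U_0$. By Lemma~\ref{lem:local}(2), a dihedral algebra over $\Q_p$ containing an order of level $2$ has $c(\psi)\le2$, and is therefore flat. By Lemma~\ref{lem:eq}, its equivariant orders of level $2$ are of torsor type or equal to $B^{(1/2)}=B^{(1)}$. Thus $h_\eq(S)=h_\adm(S)$.

Now write $p\OO_K=\gamma\bar\gamma\OO_K$, and consider the Kummer algebra with class $\gamma/\bar\gamma$. It is flat at every prime except $p$, and so has an equivariant order of level $0$ at each of these primes. At $p$ it is not flat. With $\varpi$ as in the proof of Proposition~\ref{prop:basic}, the order $\Z_p[\varpi^2]$ is spanned by all the powers of $\varpi$ except $\varpi,\varpi^3,\dots,\varpi^{\ell-2}$. So it is equivariant, has colength $d$ in $\Z_p[\varpi]$, and has level $2$. The only admissible order of level $2$ is $\Z_p+\PP^{d+1}$, and this does not contain $\varpi^2$ when $\ell\ge5$. Therefore
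\[
h^*_\eq(S)>h^*_\adm(S)=\ell^\rho h_\adm(S)=\ell^\rho h_\eq(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
We apply Theorem~\ref{thm:main} to basic orders, taking $S$ of discriminant $Dn^2$. By Section~\ref{subsec:torsors} all automorphism groups are trivial, and each field is counted $\ell-1$ times. It remains to evaluate the local factors.

Let $p\nmid n$. The factors $g_0$ and $g_0'$ select the flat algebras. By Proposition~\ref{prop:basic} these are the algebras whose discriminant at $p$ divides $D^d$, resp.\ $\ell^\ell D^d$.

Let $p\mid n$, so that $K$ is unramified at $p$. By \eqref{eq:g}, $g_1(\psi)$ vanishes unless $c(\psi)\le1$, which is the stated condition on the discriminant. It equals $w$ if $\psi$ is locally trivial, $0$ if the completion of $L$ is an unramified field, and $1$ if $c(\psi)=1$, when the completion is totally ramified. In each of these cases it is the number of primes of norm $p$.

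On the Kummer side, the discriminant condition at $p\mid n$ always holds, because $n_0\le1$. The group $\OO_K^\times/S_1^\times$ is cyclic of order $p-(\frac Dp)$. So $w_1=\ell$ if $p\equiv(\frac Dp)\pmod\ell$, and $w_1=1$ otherwise. If $p=\ell$, then $U_1=U_0$ and $g_1'=1$ identically. If $p\ne\ell$, then $U_1$ is trivial and $w_1=|H^0(\Q_p,M')|$. In that case $g_1'$ equals $w_1$ on the trivial class, $0$ on the other classes of $U_0$, which give unramified fields, and $1$ outside $U_0$. Again this is the number of primes of norm $p$.

The fields therefore contribute $a_L(n)$ and $a_E(n')$, and the two trivial global classes contribute $\ell^s$ and $\ell^{s'}$.
\end{proof}

\section{Numerical examples}\label{sec:examples}

The following examples were computed by hand. We take $k=\Q$ and $\ell=5$, count admissible orders, and write $D$ for the discriminant of $S$. In each sum, a term $4$ comes from a single order in a field, counted once for each of its four structures. The other term comes from the algebra with trivial class.
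\[
\begin{array}{c|c|c}
D&h_\adm&h^*_\adm\\\hline
-4\cdot13^2&5&1+4\\
-4\cdot19^2&1+4&5\\
-4\cdot41^2&5+4&5+4\\
5^4&(6+4)/5&6+4\\
2^4&6/5&2+4\\
2^6&40/5&36+4
\end{array}
\]

In the first three rows $D=-4p^2$. The class numbers of $S$ are $6$, $10$, and $20$, so a $D_5$-field appears for $p=19$ and $p=41$. An $F_5$-field appears when $p=\gamma\bar\gamma$ splits in $\Z[i]$, that is, for $p=13$ and $p=41$; its class is $\gamma/\bar\gamma$. The numbers of fields on the two sides thus differ in the first two rows, and the orders in the algebras which are not fields make up the difference.

For $D=5^4$ the two fields are the cyclic quintic field of conductor $25$ and $\Q(\sqrt[5]{5})$, both wildly ramified at $5$.

In the last two rows the only field is $\Q(\sqrt[5]{2})$. For $D=2^4$ its order $\Z[\sqrt[5]{4}]$ is equivariant but not admissible, so that $h^*_\eq\ge10$ while $5h_\eq=6$. For $D=2^6$, each of the two algebras with trivial class contains $b_1=35$ orders derived from $B^{(0)}$. In addition they contain $5$ and $1$ orders of torsor type respectively.

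\end{document}
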